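\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newcounter{step}[section]
\renewcommand{\thestep}{\arabic{section}.\arabic{step}}
\newenvironment{step}{\begin{trivlist}\item[]\refstepcounter{step}%
  {\bf(\thestep)}\ \itshape\ignorespaces}{\end{trivlist}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{\bf A Short Proof of the Rainbow Circuit Theorem\\ for Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeVos et al.\ conjectured that a simple regular matroid of rank $r$ whose elements receive $r+1$ colours, each used at least twice, has a rainbow circuit with at most $\lceil\frac{r+1}{2}\rceil$ elements. McGuinness settled this by finding four rainbow circuits, of total size at most $2r+4$, which cover no element more than twice. We give a short proof of his theorem. It uses Seymour's decomposition once, and only at a leaf of the decomposition tree.
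\end{abstract}

\section{Introduction}

A {\bf colouring} $c$ of a graph or a matroid assigns a colour to each edge or element. A set is {\bf rainbow} if its members have distinct colours. The colouring is {\bf 2-bounded} if no colour is used more than twice, and {\bf 2-uniform} if each colour is used exactly twice.

The study of short rainbow circuits goes back to a question about digraphs \cite{CH}.

\begin{conjecture}[Caccetta, H\"aggkvist]
If all out-degrees in a simple $n$-vertex digraph are at least $k$, then some directed cycle has length at most $\lceil n/k\rceil$.
\end{conjecture}

Colouring each arc by its tail makes this a special case of the following conjecture from \cite{ADH}.

\begin{conjecture}[Aharoni]
If the edges of a simple $n$-vertex graph receive $n$ colours, each used at least $k$ times, then some rainbow cycle has length at most $\lceil n/k\rceil$.
\end{conjecture}

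DeVos et al.\ \cite{DeV} proved the case $k=2$. Hompe and Spirkl \cite{HS} obtained the conclusion when the colour classes are larger by a constant factor. Hompe and Huynh \cite{HH} obtained it up to an additive term depending on $k$; see also \cite{HLLX}.

For $k=2$ there is a matroid version. It is shown in \cite{DeV} to hold for graphic and cographic matroids and to fail for binary matroids, and the regular case is posed there.

\begin{conjecture}[DeVos et al.]\label{conj}
If the elements of a simple regular matroid $M$ receive $r(M)+1$ colours, each used at least twice, then some rainbow circuit has at most $\lceil\frac{r(M)+1}{2}\rceil$ elements.
\end{conjecture}

As in \cite{McG}, a {\bf short rainbow circuit $4$-tuple} ({\bf SRC $4$-tuple}) is a list of four rainbow circuits, repetitions allowed, whose sizes add up to at most $2r(M)+4$ and which cover each element at most twice. A {\bf short rainbow circuit pair} ({\bf SRCP}) consists of two disjoint rainbow circuits of total size at most $r(M)+2$. Listing each circuit of an SRCP twice gives an SRC $4$-tuple. Our purpose is to give a short proof of the main theorem of \cite{McG}.

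\begin{theorem}[McGuinness]\label{main}
Every simple regular matroid $M$ with a $2$-uniform colouring in $r(M)+1$ colours has an SRC $4$-tuple.
\end{theorem}

Conjecture \ref{conj} follows: keep two elements of each colour, use Observation \ref{obs} below, and take the smallest of the four circuits.

We keep the outline of \cite{McG}. In a smallest counterexample one side of a $3$-separation has no rainbow circuit, and that side is replaced by part of a triangle. Three changes account for most of the shortening.
\begin{itemize}
\item We arrange that the side being replaced is graphic or cographic. The three inductions over regular matroids in \cite[Sections 9--11]{McG} are then unnecessary.
\item We look for internally vertex-disjoint paths in a graphic side. Such paths survive uncontracting an edge, which gives a one-page substitute (Lemma \ref{fork}) for \cite[Section 7]{McG}.
\item One lifting argument, (\ref{nosub}), replaces the case analysis of how four circuits can meet the triangle.
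\end{itemize}
Apart from textbook facts, we rely on two published results, Theorems \ref{decomp} and \ref{strat}. No result of \cite{McG} is assumed, and borrowed ideas are credited where they appear.

\subsection{Notation}

Matroid terminology is that of \cite{Oxl}. We treat a binary matroid as a labelled set of vectors over $GF(2)$. For a set $A$ we write $\spn A$ for its span and $\sigma(A)$ for its sum. Thus the {\bf cycles} are the sets with sum zero, and each nonempty cycle contains a circuit. Parallel elements are equal as vectors.

Suppose that the colouring is $2$-bounded. The other element with the colour of $e$, if there is one, is the {\bf partner} $e'$ of $e$. An element of a set $X$ is {\bf singular} in $X$ if it has no partner in $X$. To {\bf pair up} singular elements is to merge their colours two at a time; this creates no new rainbow sets. A set is {\bf circuit-achromatic}, or just {\bf achromatic}, if it contains no rainbow circuit.

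In a graph, $\delta(W)$ is the set of edges with exactly one end in $W$. A vertex is a {\bf centre} of a colour class $\{e,e'\}$ if it is an end of both edges. In a simple graph a class has at most one centre. A {\bf rainbow vertex} is a vertex that is the centre of no class.

\section{A theorem for circuit-achromatic pieces}

We use Seymour's theorem \cite{Sey} in the form proved by Aprile and Fiorini \cite[Section 2]{AF}. In a $3$-sum, each of the two parts has at least seven elements. Recall also that a $3$-sum of regular matroids is regular \cite{Sey}.

\begin{theorem}[\cite{Sey,AF}]\label{decomp}
Let $M$ be a $3$-connected regular matroid other than $R_{10}$. There is a tree whose nodes are graphic or cographic matroids, and whose edges are $3$-sums of their ends, such that performing all these $3$-sums, in any order, yields $M$.
\end{theorem}

Reducing at a leaf of this tree is a familiar method; see \cite{Tru,BMS}. The next definition describes the leaves we shall meet. A {\bf piece} of rank $n\ge3$ is a pair $(X,S)$, where $X$ is a simple binary matroid of rank $n$ and $S=\{s_1,s_2,s_3\}$ is a triangle of new elements in $\spn X$, such that either
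\begin{itemize}
\item $X\cup S$ is graphic, or
\item $X\cup S=M^*(H)$, and $S$ is the set of edges at a vertex of $H$.
\end{itemize}
When $X$ is coloured, a {\bf route} for $s_i$ is a rainbow set $P\subseteq X$ with $\sigma(P)=s_i$.

The following theorem takes the place of \cite[Theorem 2.2]{McG}. It is proved in Sections \ref{sec:g1}--\ref{sec:cog}.

\begin{theorem}\label{piece}
Let $(X,S)$ be a piece of rank $n$, where $X$ has a $2$-bounded achromatic colouring. Assume that each cocircuit of $X\cup S$ contained in $X$ has at least three elements, and is rainbow if it has exactly three. Then $S$ can be indexed so that the following hold.
\begin{itemize}
\item[i)] If $|X|=2n-2$, then $s_1$ and $s_2$ have disjoint routes of total size at most $n$, each containing at most one singular element.
\item[ii)] If $|X|=2n-1$ and $e$ is the singular element, then
\begin{itemize}
\item[a)] any two elements of $S$ have disjoint routes of total size at most $n$, where only a route for $s_3$ may contain $e$;
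\item[b)] each of $s_1$ and $s_2$ has two disjoint routes of total size at most $n+1$.
\end{itemize}
\end{itemize}
\end{theorem}

\section{Colourings of binary matroids}

Rainbow subsets of an achromatic set $X$ are independent, so $X$ has at most $r(X)$ colours. B\'erczi and Schwarcz described the case of equality, for classes of any size.

\begin{theorem}[\cite{BS}]\label{strat}
If a binary matroid of rank $r$ has an achromatic colouring with exactly $r$ colours, then the colour classes can be ordered $X_1,\dots,X_r$ so that each $X_i$ is a cocircuit of the restriction to $X_1\cup\dots\cup X_i$.
\end{theorem}

In particular, the elements of $X_1$ are parallel. The rest of this section collects simple facts, versions of which appear in \cite{McG}.

\begin{lemma}\label{basic}
Let $X$ be a nonempty simple binary matroid with a $2$-bounded colouring.
\begin{itemize}
\item[i)] Suppose that $X$ is achromatic, has $2r(X)-k$ elements, and has $p$ singular elements. Then $k\ge1$, $p\le k$ and $p\equiv k\pmod 2$. If $p=k$, then $X$ has a rainbow basis.
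\item[ii)] If $X$ is neither achromatic nor a circuit, then it has a rainbow circuit of size at most $r(X)$. This applies whenever $|X|\ge2r(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
In i) the number of colours is $r(X)-(k-p)/2$, and it is at most $r(X)$. This gives everything except $k\ne0$. If $k=0$, then the class $X_1$ of Theorem \ref{strat} is a parallel pair, which is impossible.

For ii), let $C$ be a rainbow circuit. We may assume that $|C|=r(X)+1$. Choose $g\in X-C$. Two circuits of $C\cup\{g\}$ contain $g$, and they partition $C$. Each has at least three elements, and so each has at most $r(X)$. One of them contains no partner of $g$. The last assertion follows from i), since $|X|\ge 2r(X)$ forces $r(X)\ge2$.
\end{proof}

\begin{lemma}\label{digon}
Let $N$ be a loopless binary matroid with $r(N)\ge2$, with $2r(N)+2$ elements, and with a $2$-bounded colouring in which all $2$-circuits are rainbow. If $N$ is not simple, then it has an SRCP.
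\end{lemma}

\begin{proof}
Delete a $2$-circuit. What remains has another $2$-circuit, or else it is simple and Lemma \ref{basic} ii) gives a rainbow circuit of size at most $r(N)$.
\end{proof}

\begin{observation}\label{obs}
Suppose that a simple regular matroid $A$ has a $2$-bounded colouring and $|A|\ge2r(A)+2$. A minimal subset of $A$ satisfying this inequality satisfies it with equality. Once its singular elements are paired up, it meets the hypotheses of Theorem \ref{main}.
\end{observation}

\section{The graphic and cographic cases}

\subsection{Graphic matroids}

The division into two cases below, and the use of a smallest rainbow theta with an edge-disjoint rainbow cycle, come from \cite{DeV}. Shortening the cycles of the theta along its chords is an idea of \cite{McG}. The digraph statement in Case 1 is a weak form of a theorem of Thomassen \cite{Tho}.

\begin{lemma}\label{graphic}
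Theorem \ref{main} holds for graphic matroids.
\end{lemma}

\begin{proof}
Let $M=M(G)$, where $G$ is connected and has $\nu=r(M)+1$ vertices. There are $\nu$ colours and $2\nu$ edges, so $\nu\ge5$. We need total length at most $2\nu+2$. Two rainbow cycles with at most one common vertex form an SRCP, so we may assume that
\begin{equation}\label{meet}
\text{any two rainbow cycles share at least two vertices.}
\end{equation}

\noindent{\bf Case 1}: $G$ has no rainbow vertex.

Each vertex is then the centre of exactly one class. Direct each class away from its centre. Directed cycles are rainbow. Let $D$ be a strong component which no arc leaves. By \eqref{meet} and Menger's theorem, each $v\in V(D)$ has a vertex $\varphi(v)\ne v$ lying on all directed cycles through $v$. Iterating $\varphi$, we find distinct vertices $v,w$ which lie on exactly the same directed cycles.

Let $R_v$ be the set of vertices reachable from $v$ in $D-w$, and define $R_w$ symmetrically. Suppose that $x\in R_v\cap R_w$. A shortest directed path from $x$ to $\{v,w\}$ then yields a directed cycle through just one of $v$ and $w$. Hence $R_v\cap R_w=\emptyset$. Each vertex of $R_v$ has an out-neighbour other than $w$, so $R_v$ contains a directed cycle. So does $R_w$, contrary to \eqref{meet}.

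\medskip\noindent{\bf Case 2}: $G$ has a rainbow vertex.

Deleting that vertex loses no colour. Hence there is a minimal vertex set $U$ for which $G[U]$ has more colours than vertices. Let $G[U]$ have $k$ vertices and $k+j$ colours, and let $t$ of these colours occur twice in it. Note that $k\ge4$. For $u\in U$, let $\mu(u)$ be the number of colours lost when $u$ is deleted from $G[U]$. By minimality $\mu(u)\ge j+1$. A colour occurring once is lost at two vertices. A colour occurring twice is lost only at the centre of its class, if there is one. Therefore
\begin{equation}\label{mu}
k(j+1)\le\sum_{u\in U}\mu(u)\le2(k+j)-t,
\end{equation}
and so $(k-2)(j-1)\le2-t$. If $j\ge2$, then $G[U]$ is a rainbow $K_4$, and its four triangles have total length $12\le2\nu+2$. Assume then that $j=1$ and $t\le2$.

A {\bf transversal} consists of one edge of $G[U]$ of each of its $k+1$ colours. It contains two cycles, and so by \eqref{meet} it contains a theta. By the minimality of $U$, every transversal is itself a theta with vertex set $U$. Fix a transversal $\Theta$. The graph $G-E(\Theta)$ still has $\nu$ colours, so it has a rainbow cycle $C$. At most $t$ edges of $C$ lie in $G[U]$, whence $|C|\le t+2(\nu-k)$.

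It now suffices to find three rainbow cycles in $G[U]$, of total length at most $2k+2-t$, which use each edge of $\Theta$ at most twice and each other edge at most once. If $t=0$, take the three cycles of $\Theta$.

\smallskip\noindent{\it Suppose that $t=1$}, with $a\in\Theta$ and $a'$ in $G[U]$. Since $\Theta-a+a'$ is a spanning theta, both ends of $a$ have degree at least three in $\Theta+a'$. Suppose that the ends of $a'$ lie on one of the three paths of $\Theta$. The segment between them has length at least two, and its inner vertices have degree two. Hence it avoids $a$ and forms a rainbow cycle with $a'$. Applying \eqref{meet} to this cycle and the cycle formed by the other two paths, we see that the segment is the whole path. But then $a$ and $a'$ are parallel.

Thus $\Theta+a'$ is a subdivision of $K_4$. Its four subdivided triangles cover each of its $k+2$ edges twice, and at most one of them contains both $a$ and $a'$. Discard a triangle containing $a'$, choosing one that contains $a$ if possible. The other three have total length at most $2k+1$.

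\smallskip\noindent{\it Suppose that $t=2$.} Equality holds in \eqref{mu}, so both repeated classes have centres and $\mu(u)=2$ for all $u$. The $k-1$ singular edges of $G[U]$ therefore form a path $Q$ between the two centres, possibly trivial, together with disjoint cycles. By \eqref{meet} there is at most one such cycle.

If there is none, write $Q=v_1\cdots v_k$. Let the repeated classes be $\{v_1v_i,v_1v_{i'}\}$ and $\{v_kv_h,v_kv_{h'}\}$, where $i<i'$ and $h'<h$. Take the cycles
\[
v_1\cdots v_iv_1,\qquad v_h\cdots v_kv_h,\qquad v_1\cdots v_{h'}v_kv_{k-1}\cdots v_{i'}v_1 .
\]
Here $h<i$, by \eqref{meet} applied to the first two.

If there is a cycle $Z$, then the four repeated edges end at four distinct vertices of $Z$, because all transversals are $2$-connected. Join these vertices in consecutive pairs by two disjoint paths of $Z$, each linking edges of different colours. Take $Z$, and the two cycles that these paths form with $Q$ and the repeated edges.

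In both situations each repeated edge is used once, each singular edge at most twice, and at least two singular edges only once. The total length is at most $4+2(k-1)-2=2k$.
\end{proof}

\subsection{Cographic matroids}

The next argument combines the degree count of \cite{DeV} with the count of rainbow vertices in \cite{McG}.

\begin{lemma}\label{cographic}
Theorem \ref{main} holds for cographic matroids in which all cocircuits have at least three elements.
\end{lemma}

\begin{proof}
Let $M=M^*(G)$ with $G$ connected, and put $\ell=r(M)+1$. Then $G$ is simple, and it has $2\ell$ edges, $\ell+2$ vertices and minimum degree at least three. Let $R$ be the set of rainbow vertices. If $q$ classes have no centre, then $|R|\ge q+2$. If $R$ were a clique, the $|R|-1$ edges from one of its vertices to the others would lie in distinct classes without centres, giving $|R|\ge|R|+1$. So there are nonadjacent $x,y\in R$. The cuts $\delta(x)$ and $\delta(y)$ are disjoint and rainbow, and their total size is at most $4\ell-3\ell=\ell$. They contain an SRCP.
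\end{proof}

\section{Circuit-achromatic graphic pieces with $2n-1$ elements}\label{sec:g1}

In this section and the next, graphs are simple and colourings are $2$-bounded. A graphic piece of rank $n$ is a connected graph $G$ on $n+1$ vertices with edge set $X$, together with the triangle $S$. The vertices $t_1,t_2,t_3$ of $S$ are the {\bf terminals}, and all other vertices are {\bf internal}. A rainbow path between two terminals is a route. A {\bf fork} at a terminal $t$ is a pair of rainbow paths from $t$ to the other two terminals which share only $t$. A fork has at most $n$ edges.

The graphs in the next lemma occur in \cite{BS,ABCGZ,McG}.

\begin{lemma}\label{order}
Let $G$ be an achromatic graph with $\nu\ge2$ vertices and $2\nu-3$ edges. Then $G$ has exactly one singular edge $e$. Its vertices can be ordered so that the two lowest are the ends of $e$, and each other vertex is joined to two lower vertices by a colour class.
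\end{lemma}

\begin{proof}
There are at least $\nu-1$ colours, and rainbow sets are forests. So there are exactly $\nu-1$ colours, one edge $e$ is singular, and Theorem \ref{strat} applies with $X_1=\{e\}$. Suppose that $X_1\cup\dots\cup X_i$ forms a connected graph on $i+1$ vertices. Contracting it makes the two edges of $X_{i+1}$ parallel non-loops. They are not parallel in $G$, so they join one new vertex to two old ones.
\end{proof}

Direct all edges other than $e$ downwards, and call the ends of $e$ the {\bf sinks}. A path is rainbow if no two of its arcs have the same tail.

For vertices $y_1,y_2$, possibly equal, a {\bf descent} from $(y_1,y_2)$ is a pair of directed paths from $y_1$ and $y_2$ to sinks which share no vertex except a common start. Descents always exist. If $y_1=y_2$ is a sink, both paths are trivial. If $y_1=y_2$ is not a sink, begin with its two outgoing arcs. Whenever the higher of the two current ends is not a sink, extend it along an arc that misses the other end. All earlier vertices lie above both ends, so the paths stay disjoint. In particular, a vertex that is not a sink has directed paths to both sinks.

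The next lemma is a vertex-disjoint version of \cite[Lemmas 5.2 and 5.3]{McG}.

\begin{lemma}\label{two}
In such a graph let $x\notin\{y_1,y_2\}$. If $y_1=y_2$, assume that $x$ and $y_1$ are not both sinks. Then there are edge-disjoint rainbow paths from $x$ to $y_1$ and from $x$ to $y_2$ which share only their common ends. Each of their vertices is reachable by a directed path from $x$, $y_1$ or $y_2$.
\end{lemma}

\begin{proof}
Take descents $(A,A')$ from $(x,x)$ and $(B,B')$ from $(y_1,y_2)$. One of them contains both sinks, so they meet. Let $h$ be their highest common vertex, and name the paths so that $h$ is on $A$ and $B$. Let $P$ follow $A$ to $h$ and return along $B$. Let $Q$ follow $A'$ until it first meets $B'$ and return along $B'$; if $A'$ and $B'$ are disjoint, join them by $e$ instead. Both $P$ and $Q$ are rainbow.

No vertex of $P$ is below $h$. So a vertex of $P$ lying in $A\cap B'$ or $B\cap A'$ is $h$ itself. It follows that each common vertex of $P$ and $Q$ is in $A\cap A'$ or $B\cap B'$, and is a common end. A common edge would have to be $xy_1$, with $y_1=y_2$. It would then be the first arc of both paths of one descent, which is impossible.
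\end{proof}

\begin{proof}[Proof of Theorem \ref{piece} ii) for graphic pieces]
By Lemma \ref{two} there is a fork at every terminal. Also, each element of $S$ that is not parallel to $e$ has two disjoint routes forming a cycle, and so of total size at most $n+1$. It remains to prove a) with an indexing in which $e$ is parallel to neither $s_1$ nor $s_2$.

Call three pairwise disjoint routes, one for each element of $S$, a {\bf triple} if any two have total size at most $n$. A triple gives a): if one of its routes contains $e$, index $S$ so that this is the route for $s_3$.

If an edge $g$ joins two terminals, then $\{g\}$ and a fork at the third terminal form a triple. We take $g=e$ if possible, and we are done. Assume then that no two terminals are adjacent.

Let $y$ be the highest internal vertex. By the hypothesis on cocircuits, $y$ has degree at least three, and at least four unless it is a sink. So at least two arcs enter $y$, and they come from terminals, say $t_1$ and $t_2$. Let $u_i$ be the other out-neighbour of $t_i$, for $i=1,2$. It is internal and lies below $y$. No arc enters $t_1$ or $t_2$, since only terminals lie above them.

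Suppose that $u_1\ne u_2$. Lemma \ref{two} gives paths from $t_3$ to $u_1$ and $u_2$ which avoid $t_1$ and $t_2$. Adding $u_1t_1$ and $u_2t_2$ produces a fork at $t_3$. Each of its paths has at least two edges, and hence at most $n-2$. With $t_1yt_2$ they form a triple.

Suppose that $u_1=u_2=u$. As $u$ is below $y$, the vertices $t_3$ and $y$ are not both sinks. By Lemma \ref{two}, some rainbow path from $t_3$ to $y$ avoids $e$, $t_1$ and $t_2$. Stop it at its first vertex in $\{y,u\}$. We can extend it by one edge to either of $t_1$ and $t_2$, and join $t_1$ to $t_2$ through the other vertex of $\{y,u\}$. This gives forks at $t_1$ and at $t_2$ which avoid $e$. Finally, take any fork at $t_3$. If one of its paths contains $e$, index $S$ so that this is a route for $s_3$.
\end{proof}

\section{Circuit-achromatic graphic pieces with $2n-2$ elements}\label{sec:g2}

For graphic pieces, Theorem \ref{piece} i) follows by pairing up the singular edges and applying the next lemma.

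\begin{lemma}\label{fork}
Let $G$ be an achromatic graph with $\nu$ vertices and at least $2\nu-4$ edges, and let three of its vertices be terminals. Then $G$ has a fork at some terminal.
\end{lemma}

\begin{proof}
Take a counterexample with $\nu$ least. After deleting surplus edges and pairing up singular ones, we may assume that there are exactly $2\nu-4$ edges and that each has a partner. Every internal vertex has degree at least three, since otherwise we could delete it.

\medskip\noindent{\bf(A)} {\it For distinct vertices $x,y,z$, there is a rainbow path from $x$ to $y$ or to $z$.}

\smallskip
If there is none to $y$, add the edge $xy$ in a new colour. The new graph is achromatic, so Lemma \ref{order} applies with sinks $x$ and $y$. Then $z$ has a directed path to $x$. This proves (A).

\smallskip
An edge between two terminals would form a fork with a shortest rainbow path from the third terminal to its ends. So the terminals are pairwise nonadjacent. The number of edges then forces $\nu\ge5$. Call an edge {\bf internal} if both its ends are internal.

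\medskip\noindent{\bf(B)} {\it Each internal edge $xy$ has an {\bf apex}: a vertex $w$ such that $\{wx,wy\}$ is a colour class.}

\smallskip
Contract $xy$ and delete its partner. The result is achromatic, and it has $\nu-1$ vertices and $2(\nu-1)-4$ edges. A fork in it would lift to a fork in $G$, since at most one of its paths passes through the contracted vertex. By minimality the result is not simple. Its parallel edges must have the same colour, and this proves (B).

\medskip\noindent{\bf(C)} {\it Every apex of an internal edge is a terminal.}

\smallskip
Suppose not. We claim that some internal edge $xy$ has an internal apex $w$ such that all apexes of $wx$ and $wy$ are terminals. Otherwise there is an infinite sequence $a_0,a_1,\dots$ of internal edges in which each $\{a_{i-1},a_i,a_i'\}$ is a triangle. We may assume that $a_0,\dots,a_{l-1}$ are distinct and $a_l=a_0$. The colour of $a_i$ determines $a_{i-1}$, so $a_1',\dots,a_l'$ have distinct colours. They form the symmetric difference of the $l$ triangles, and hence contain a rainbow cycle. This contradiction proves the claim.

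Let $t_1$ be an apex of $wx$ and $t_2$ an apex of $wy$. They are distinct, because $t_1w$ has only one partner. The paths $t_1wt_2$ and $t_1xyt_2$ are rainbow. By (A) there is a rainbow path from $t_3$ to $\{t_1,t_2,w,x,y\}$; take a shortest one. If it does not end at a terminal, extend it by one of the edges $wt_1$, $xt_1$, $yt_2$. It stays rainbow, since the partners of these edges also have both ends in that set. It now forms a fork with $t_1wt_2$ or with $t_1xyt_2$. This proves (C).

\smallskip
Let $x$ be an internal vertex. If an internal edge at $x$ has apex $t$, then the partner of $tx$ is not incident with $x$. Also, different internal edges at $x$ have different apexes. Since $x$ has degree at least three, it follows from (B) and (C) that $x$ is joined to two terminals by edges of different colours. Thus $x$ is the middle vertex of a rainbow path of length two between terminals. Choose such a path for each internal vertex.

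Two chosen paths with different pairs of ends would form a fork. So all of them join $t_1$ and $t_2$, say. By (A), $t_3$ has a neighbour $y$, which is internal. One of $t_3yt_1$ and $t_3yt_2$ is rainbow, and it forms a fork with the path chosen for any other internal vertex. This is a contradiction.
\end{proof}

\section{Circuit-achromatic cographic pieces}\label{sec:cog}

We now prove Theorem \ref{piece} when $X\cup S=M^*(H)$ and $S$ is the set of edges at a vertex $z$. As in \cite{McG}, the routes will mostly be stars of rainbow vertices.

We may take $H$ connected. Let $s_i=zt_i$ and $G=H-z$. The {\bf terminals} $t_1,t_2,t_3$ are distinct, because $S$ lies in $\spn X$ and so contains no cocircuit. The other vertices of $G$ are {\bf internal}; by the rank formula there are $|X|-n$ of them. The hypothesis on cocircuits makes $G$ simple. Degrees and cuts below are taken in $G$. For $W\subseteq V(G)$ we have
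\begin{equation}\label{cut}
\sigma(\delta(W))=\sum_{t_i\in W}s_i .
\end{equation}
In particular, each terminal has positive degree, and $\delta(t_i)$ is a route for $s_i$ when $t_i$ is rainbow. The star of an internal vertex is a nonempty cycle of $X$. So every internal vertex has degree at least three and is the centre of a class.

\begin{proof}[Proof of i)]
Pair up the singular elements. There are then $n-1$ classes and $n-2$ internal vertices. Assign to each internal vertex a class centred there. One spare class remains. Any edge between terminals belongs to it, and no other class can be centred at a terminal. Hence some terminal, say $t_3$, is an end of every edge between terminals, while the other two terminals are rainbow. Choose $t_3$ to have the largest degree possible. Then $\delta(t_1)$ and $\delta(t_2)$ are disjoint routes, and
\[
d(t_1)+d(t_2)+d(t_3)\le2(2n-2)-3(n-2)=n+2 .
\]
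We are done unless $d(t_3)=1$. In that case all terminals are rainbow, and at most one edge joins two of them. If there is such an edge, then both its ends have degree one by the choice of $t_3$, contrary to \eqref{cut}. If there is none, then all terminals have degree one, and $d(t_1)+d(t_2)=2\le n$.
\end{proof}

\begin{proof}[Proof of ii)]
There are $n-1$ internal vertices and $n-1$ classes of size two. So each of these classes has an internal centre, and each internal vertex is the centre of exactly one. Direct each class away from its centre.

The terminals are rainbow, and only $e$ could join two of them. If $e=t_it_j$, then $\{e,s_i,s_j\}$ is a cocircuit. The set $X-e$ then has $2n-2$ elements and rank at most $n-1$, contrary to Lemma \ref{basic} i). Thus the sets $\delta(t_i)$ are pairwise disjoint routes. Their total size is at most $2(2n-1)-3(n-1)=n+1$, so any two have total size at most $n$. Index them so that $e$ meets neither $t_1$ nor $t_2$. This proves a).

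By symmetry it suffices to prove b) for $s_1$. Start with $W=\{t_2,t_3\}$, and repeatedly add to $W$ any internal vertex whose two out-neighbours are in $W$. When this stops, no arc leaves $W$, and no vertex outside $W$ sends two arcs into it. So $\delta(W)$ is rainbow, and by \eqref{cut} it is a route for $s_2+s_3=s_1$. No edge joins $W$ to $t_1$. Hence $\delta(W)$ and $\delta(t_1)$ partition $\delta(I)$, where $I$ is the set of internal vertices outside $W$. Each edge meeting $I$ is $e$ or has its tail in $I$. Counting degrees in $I$ gives
\[
3|I|\le2(2|I|+1)-|\delta(I)|,
\]
and so $|\delta(I)|\le|I|+2\le n+1$.
\end{proof}

This completes the proof of Theorem \ref{piece}.

\section{Proof of the main theorem}

Let $(M,c)$ be a counterexample to Theorem \ref{main} with the fewest elements. Write $E=E(M)$ and $r=r(M)$, and put $f(A)=|A|-2r(A)$. Then $f(E)=2$, and $M$ has no SRCP.

\begin{step}\label{sparse}
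Each proper subset $A$ of $E$ has $f(A)\le1$. Each cocircuit has at least three elements.
\end{step}

\begin{proof}
The first assertion follows from Observation \ref{obs} and minimality. Applying it to a hyperplane gives the second.
\end{proof}

\subsection{Substitutes}

Let $(X,Y)$ be a partition of $E$ with $2\le r(Y)<r$, and put $\rho=r-r(Y)$. A {\bf substitute} for $X$ is a coloured set $Z$ of at most three new elements, represented by distinct nonzero vectors of $\spn Y$, with the following properties.
\begin{itemize}
\item[S1)] $Y\cup Z$ is regular, and $f(Y\cup Z)=2$.
\item[S2)] The colouring of $Y\cup Z$ is $2$-bounded, and parallel elements have different colours. If $|Z|=3$, then two elements of $Z$ have the same colour.
\item[S3)] Any disjoint rainbow sets $A_1,A_2\subseteq Z$ can be {\bf lifted}. This means that there are disjoint rainbow sets $P_1,P_2\subseteq X$ such that $\sigma(P_i)=\sigma(A_i)$, each colour common to $P_i$ and $Y$ occurs in $A_i$, and
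\[
|P_1|+|P_2|\le|A_1|+|A_2|+\rho .
\]
\end{itemize}
If $A_1,A_2$ can be lifted and $|A_2|=1$, then so can $A_1,\emptyset$: simply discard $P_2$.

\begin{step}\label{nosub}
No such set $X$ has a substitute.
\end{step}

\begin{proof}
Let $Z$ be a substitute. Then $Y\cup Z$ has an SRC $4$-tuple $C_1,\dots,C_4$. If $Y\cup Z$ is simple, this follows from minimality after pairing up singular elements. Otherwise it follows from Lemma \ref{digon}. Put $A_i=C_i\cap Z$.

We split the four indices into two pairs so that the sets $A_i$ within each pair are disjoint. There are three splittings, and each element of $Z$ forbids at most one. Two elements of the same colour never lie in a common $C_i$, so together they forbid at most one. By S2), some splitting remains.

Lift both pairs, and put $D_i=(C_i-Z)\cup P_i$. Each $D_i$ is a rainbow cycle of $M$. It is nonempty, since rainbow subsets of $Z$ are independent. No element is in more than two of the $D_i$, and
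\[
\sum_i|D_i|\le 2r(Y)+4+2\rho=2r+4 .
\]
Choosing a circuit in each $D_i$ gives an SRC $4$-tuple of $M$, a contradiction.
\end{proof}

Call $X\subseteq E$ {\bf tight} if it is achromatic and its complement $Y$ has $r(Y)<r$ and $f(Y)=1$. In that case $r(Y)\ge2$ and $|X|=2\rho+1$.

\begin{step}\label{one}
Let $X$ be tight, and let $P$ be a rainbow circuit of $M/Y$ containing at most one element that is singular in $X$. Then $P$ contains such an element $e$, and $\sigma(P)=e'$.
\end{step}

\begin{proof}
The vector $s=\sigma(P)$ lies in $\spn Y$, and it is nonzero because $X$ is achromatic. Contracting all but one element of $P$ shows that $Y\cup\{s\}$ is isomorphic to a minor of $M$. Give $s$ the colour of the singular element of $P$, or a new colour if there is none. Since $|P|\le\rho+1$, the set $\{s\}$ is a substitute unless $s$ is parallel to an element of its own colour. Now apply (\ref{nosub}).
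\end{proof}

\begin{step}\label{triad}
Every triad of $M$ is rainbow.
\end{step}

\begin{proof}
A triad $X=\{a,a',g\}$ would be tight. Both $\{a,g\}$ and $\{a',g\}$ are rainbow circuits of $M/Y$, and their sums cannot both be $g'$. This contradicts (\ref{one}).
\end{proof}

\begin{step}\label{tight}
Let $X$ be tight. Suppose that it has at most three singular elements, and that none of their partners is in $\spn X$. Then $X$ is a triad, and its three elements are singular in $X$.
\end{step}

\begin{proof}
Let $D$ be the set of singular elements. As $|X|$ is odd, $|D|$ is $1$ or $3$. Give all of $D$ one colour. By (\ref{one}), the matroid $M/Y$ is now achromatic, so it has at most $\rho$ colours. Since $|X|=2\rho+1$, it has exactly $\rho$ colours and $|D|=3$.

Order the classes as in Theorem \ref{strat}. The last one is a cocircuit of $M$, so it is $D$ by (\ref{sparse}). Suppose that $X\ne D$. The preceding class $\{a,a'\}$ is a cocircuit of $M/Y\backslash D$. Hence $\{a,a'\}\cup W$ is a cocycle of $M$ for some $W\subseteq D$. Replacing $W$ by $D-W$ if necessary, we may assume that $|W|\le1$. This contradicts (\ref{sparse}) or (\ref{triad}).
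\end{proof}

\begin{step}\label{conn}
$M$ is $3$-connected.
\end{step}

\begin{proof}
Let $(X,Y)$ be a partition into nonempty sets with $r(X)+r(Y)\le r+1$. If $f(Y)\ge0$, then $X$ is achromatic. Indeed, Lemma \ref{basic} ii) gives a rainbow circuit of size at most $r(Y)$ in $Y$, and this would form an SRCP with any rainbow circuit in $X$.

Now suppose that $M$ is not $3$-connected. It has no loops or coloops, so there is such a partition with $|X|,|Y|\ge2$. As $f(X)+f(Y)\ge0$, we may assume that $f(Y)\ge0$. Then $X$ is achromatic. Lemma \ref{basic} i) and (\ref{sparse}) force $f(X)=-1$ and $f(Y)=1$, and $X$ has exactly one singular element $e$. Also $r(Y)=r+1-r(X)<r$, so $X$ is tight. By (\ref{tight}) we must have $e'\in\spn X$. Move $e'$ from $Y$ to $X$. Both sides now have $f\ge0$, so neither is achromatic. This contradicts the first paragraph.
\end{proof}

\subsection{Finding an achromatic piece}

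Say that $L\subseteq E$ is {\bf attached} along a triangle $S$ of new elements if $(L,S)$ is a piece, $E\cup S$ is regular, and $\spn L\cap\spn{E-L}=\spn S$. In that case $r(L)+r(E-L)=r+2$.

\begin{step}\label{leaves}
There are two disjoint attached sets, each with at least four elements.
\end{step}

\begin{proof}
By Lemmas \ref{graphic} and \ref{cographic}, $M$ is neither graphic nor cographic. It is not $R_{10}$, since $f(E)=2$. So the tree in Theorem \ref{decomp} has two leaves. We find one set in each.

Let $N$ be a leaf, let $S$ be its triangle, and put $L=E(N)-S$. Then $|L|\ge4$, and $M$ is the $3$-sum of $N$ and a regular matroid. Represent these two matroids so that their spans meet in $\spn S$. The matroid $E\cup S$ is regular, since it is the $3$-sum obtained after adding to $N$ a parallel copy of $S$. Also $\spn L\cap\spn{E-L}\subseteq\spn S$.

If $N$ is not graphic, then $N=M^*(H)$ with $H$ connected and nonplanar, and $S$ is a bond of $H$. Either $H$ has at least ten edges, or $H=K_{3,3}$ and $S$ is a star. In both cases one side $V_1$ of the bond spans at least four edges. Replace $L$ by the set of these edges. Then $L\cup S$ is the cocycle matroid of the graph obtained by contracting the other side, and in that graph $S$ is a star. Each cut $\delta(W)$ of $H$ meets $L$ in the same edges as the cut $\delta(W\cap V_1)$, which lies in $L\cup S$. So the inclusion $\spn L\cap\spn{E-L}\subseteq\spn S$ still holds.

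Finally, the inclusion is an equality by (\ref{conn}).
\end{proof}

Let $L$ be one of these two sets, attached along $S$. We move the elements of $M$ that lie in $\spn S$ to the side containing their partners. Precisely, put
\[
I=L-\spn S,\qquad X=I\cup\{g\in E\cap\spn S:\ g'\in I\},\qquad Y=E-X .
\]
The set $I$ is nonempty and is the complement of a flat, so $|I|\ge3$ by (\ref{sparse}). We have $X\subseteq\spn L$ and $Y\subseteq\spn{E-L}$, so (\ref{conn}) gives $\spn X\cap\spn Y=\spn S$. Adding or deleting elements parallel to members of $S$ keeps a piece graphic or cographic; in the cographic case this subdivides or contracts edges and preserves the star $S$. Thus $X$ is attached along $S$. By its definition,
\begin{equation}\label{far}
\text{no element that is singular in $X$ has its partner in $\spn X$.}
\end{equation}
Moreover $f(X)+f(Y)=-2$, so $f(X)\ge-3$ by (\ref{sparse}).

\begin{step}\label{achr}
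For one of the two choices of $L$, the set $X$ is achromatic.
\end{step}

\begin{proof}
Use subscripts $1$ and $2$ for the two choices. We have $\spn{S_1}\subseteq\spn{L_1}\subseteq\spn{E-L_2}$, so $I_2$ misses $\spn{S_1}$. Likewise $I_1$ misses $\spn{S_2}$. It follows that $X_1$ and $X_2$ are disjoint, and hence $r(X_1)+r(X_2)\le r+2$. If neither is achromatic, then Lemma \ref{basic} ii) gives an SRCP, unless one of them, say $X$, is a circuit.

In that event $r(X)\ge3$ and $f(X)\ge-3$ give $|X|\in\{4,5\}$. The cocycles of $M$ inside $X$ form a space of dimension $r-r(Y)=|X|-3$. The nonempty ones have even size, and so have size four by (\ref{sparse}). If $|X|=5$, two of them have a symmetric difference of size two, which is impossible. If $|X|=4$, then $X$ is a cocircuit and misses $\spn S$. Then $X\cup S$ is the Fano matroid, which is not regular.
\end{proof}

\subsection{Completing the proof}

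Fix $L$ so that $X$ is achromatic. Put $n=r(X)$, so that $\rho=n-2$. By Lemma \ref{basic} i), we have $|X|=2n-k$ with $k\in\{1,2,3\}$, and $X$ has at most $k$ singular elements. Also $f(Y)=k-2$.

A cocircuit of $X\cup S$ contained in $X$ is a cocycle of $M$. By (\ref{sparse}) and (\ref{triad}), the hypotheses of Theorem \ref{piece} hold. We index $S$ as in that theorem. In Cases 1 and 2 we take $Z\subseteq S$ with $|Z|=4-k$, so that S1) holds. Condition S2) will follow from \eqref{far}, and only S3) needs checking.

\medskip\noindent{\bf Case 1}: $k=1$.

Let $Z=S$. Give $s_3$ the colour of the singular element $e$, and give $s_1$ and $s_2$ one new colour. Any two singletons are lifted by Theorem \ref{piece} ii) a), since $n=\rho+2$. To lift $\{s_1\}$ and $\{s_2,s_3\}$, take two disjoint routes for $s_1=s_2+s_3$ of total size at most $n+1=\rho+3$, and assign to $\{s_1\}$ one that avoids $e$. The pair $\{s_2\},\{s_1,s_3\}$ is symmetric. All other pairs arise from these by discarding singletons. So $Z$ is a substitute, contrary to (\ref{nosub}).

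\medskip\noindent{\bf Case 2}: $k=2$.

Let $Z=\{s_1,s_2\}$, and let $P_1,P_2$ be the routes from Theorem \ref{piece} i). If $X$ has no singular element, give $s_1$ and $s_2$ one new colour. Otherwise $X$ has two singular elements. Name them $e_1,e_2$ so that $e_2\notin P_1$ and $e_1\notin P_2$, and give $s_i$ the colour of $e_i$. In both situations $P_1,P_2$ lift $\{s_1\},\{s_2\}$. In the second we must also lift $\{s_1,s_2\},\emptyset$. There $X$ has a rainbow basis, which contains a route for $s_3$ of size at most $n=\rho+2$. Again $Z$ is a substitute, contrary to (\ref{nosub}).

\medskip\noindent{\bf Case 3}: $k=3$.

Now $X$ is tight. By (\ref{tight}) and \eqref{far}, it is a triad whose three partners lie outside $\spn X$. Since $|L|\ge4$ and $L\subseteq\spn X$, there is an element $g\in Y\cap\spn X$. The rainbow set $X\cup\{g\}$ contains a circuit through $g$. This circuit meets the triad in an even number of elements, so it is a triangle. The set $Y-g$ has $2r-2$ elements and rank at most $r-1$. By Lemma \ref{basic} ii) it contains a rainbow circuit of size at most $r-1$, which forms an SRCP with the triangle.

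\medskip
Each case is contradictory, and Theorem \ref{main} is proved. \qed

\end{document}
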